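\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title{On an entropy proof of asymptotic partial exchangeability\\
for partially c.i.d.\ sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fortini, Petrone and Sporysheva proved that a partially conditionally
identically distributed array is asymptotically partially exchangeable, and
that it is partially exchangeable if it is stationary. We obtain both theorems,
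for a Polish state space, countably many sequences and an arbitrary filtration,
from one application of the chain rule for entropy. Given the past, the
dependence within a block of future observations is at most a drop in
predictive entropy, and these drops have a finite sum. The argument also gives
almost sure convergence of the conditional law of the whole future, and an
explicit bound on the departure from conditional independence.
\end{abstract}

\section{Introduction.}

Many predictive rules used in Bayesian statistics generate observations that
are not exchangeable, but become so in the long run. A well understood case is
that of \emph{conditionally identically distributed} (c.i.d.) sequences, in
which all future observations have the same law given the past.
\citet{K88} showed that a stationary c.i.d.\ sequence is exchangeable, and
\citet{BPR04} showed that every c.i.d.\ sequence is asymptotically exchangeable.

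For several interacting sequences, the corresponding notion is that of a
\emph{partially c.i.d.}\ array, due to \citet*{FPS18}, hereafter FPS; see
\citet{FP24} for its role in predictive modeling. The main theorem of FPS
states that such an array is asymptotically partially exchangeable, and that
the limit is directed by the directing measures of the single columns (their
Theorem 4.3; we follow the numbering of the arXiv version). It contains their
Theorem 3.3, by which a stationary partially c.i.d.\ array is partially
exchangeable.

The proof in FPS, the only one we know of, treats columns and rows separately.
An induction on the number of columns identifies the limit of the predictive
expectation of a product. At each step, one factor is replaced by its integral
under the directing measure, and an error term is shown to vanish under a
conditioning that varies with time. Convergence is then extended from products
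to the predictive law of a row. Finally, Lemma 8.2 of \citet{A85} is invoked to
pass from one row to many, which amounts to a second induction; see the proof
of that lemma, through stable convergence, in \citet{LPR25}. For one sequence,
the same replacement scheme appears in \citet[Lemma 2.1 and Theorem 2.5]{BPR04},
whose argument has recently been extended by \citet{BC26}.

We replace both inductions with a single inequality, which does not involve the
limit at all. Discretize the observations, and let $h_n$ be the sum, over
finitely many columns, of the conditional entropies of the next observation at
time $n$. Given the past, the entries of the next $k$ rows have entropies that
add up to $kh_n$, while their joint entropy is at least $h_{n+1}+\dots+h_{n+k}$.
The difference controls their dependence, and its sum over $n$ telescopes. Thus
future observations become conditionally independent, almost surely, and the
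theorem follows. Apart from the definition of the directing measures, the proof
needs only the chain rule, Jensen's and Pinsker's inequalities, and the
portmanteau theorem. In the stationary case, neither martingale convergence nor
de Finetti's theorem is used.

The idea of combining the chain rule with Pinsker's inequality to show that
conditioning removes dependence is not ours. It underlies the correlation
rounding of \citet{RT12}, and the finite de Finetti theorems of \citet{BH13}
and \citet{BGK23}. Those arguments rely on exchangeability or on a random
choice of indices, and find one good conditioning set by averaging. What we add
is that the partially c.i.d.\ condition makes the entropies telescope in the
given order of time, and that summing, in place of averaging, yields an almost
sure limit theorem.

Section \ref{sec:cid} recalls c.i.d.\ sequences and the facts on entropy that
we need. Section \ref{sec:pcid} contains the inequality and the stationary
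case. The main theorem is proved in Section \ref{sec:asym}, which ends with an
example showing that convergence cannot hold on all Borel sets.

\section{C.i.d.\ sequences and conditional entropy.}\label{sec:cid}

All random variables are defined on $(\Omega,\mathcal F,\bP)$, and
$\calG=(\calG_n)_{n\ge0}$ is a filtration. Observations take values in a Polish
space $\XX$ with Borel $\sigma$-field $\mathcal X$. Product spaces carry the
product topology, and conditional laws are regular versions.

An adapted sequence $(X_n)_{n\geq1}$ is \emph{$\calG$-c.i.d.}\ if, for each
$n\ge0$, the variables $X_{n+1},X_{n+2},\dots$ have a common conditional law
$Q_n$ given $\calG_n$. In this case $(Q_n(A))$ is a bounded martingale. The
\emph{directing measure} of the sequence is the random probability measure
$\alpha$ formed by the limits of these martingales:
\begin{equation}\label{eq:direct}
Q_n(A)\to\alpha(A)\quad\bP\text{-a.s.},\qquad\text{for each }A\in\mathcal X
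\end{equation}
\citep[Section 2]{BPR04}. It is needed to state the main theorem, and we recall
its construction in the Appendix.

We use the following criterion \citep[Theorem 2.2]{B99}, which is the
portmanteau theorem combined with inclusion--exclusion.
\begin{itemize}
\item[(W)] Let $\mathcal U$ be a countable base of a metric space, closed under
finite intersections. If $\mu_n$ and $\mu$ are Borel probability measures and
$\mu_n(U)\to\mu(U)$ for all $U\in\mathcal U$, then $\mu_n\to\mu$ weakly.
\end{itemize}
In particular, $\alpha$ is also the almost sure weak limit of $Q_n$.

For a random variable $Y$ with values in a finite set $S$, and a $\sigma$-field
$\calA\subset\mathcal F$, the conditional entropy is the number
\[
H(Y\mid\calA)=-\E\sum_{y\in S}\bP[Y=y\mid\calA]\,\log\bP[Y=y\mid\calA]
\;\in\;[0,\log|S|],
\]
with natural logarithms and $0\log0=0$. Three textbook properties will be used.
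In them, $B=(Y_1,\dots,Y_r)$ is a vector of finite-valued random variables.
\begin{itemize}
\item[(H1)] If $\calA\subset\calA'$, then $H(Y\mid\calA)\ge H(Y\mid\calA')$.
\item[(H2)] $H(B\mid\calA)=\sum_{s=1}^r
H\big(Y_s\mid\calA\vee\sigma(Y_1,\dots,Y_{s-1})\big)$.
\item[(H3)] Let $p$ be the conditional law of $B$ given $\calA$, let $p'$ be the
product of its $r$ marginals, and let $d=\max_C|p(C)-p'(C)|$. Then
$2\,\E[d^2]\le\sum_{s=1}^rH(Y_s\mid\calA)-H(B\mid\calA)$.
\end{itemize}
Property (H1) is Jensen's inequality for $-t\log t$. The chain rule (H2) comes
from taking logarithms in the multiplication rule for conditional
probabilities. Property (H3) is the expectation of Pinsker's inequality
$2d^2\le\sum_b p(b)\log(p(b)/p'(b))$; see \citet[Lemma 11.6.1]{CT06}.

\section{Partially c.i.d.\ sequences}\label{sec:pcid}

Let $I$ be finite or countable, and let $X=[X_{n,i}]_{n\ge1,\,i\in I}$ be an
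array whose rows $\bX_n=(X_{n,i}:i\in I)$ are adapted to $\calG$. Put
$\calG_n^i=\calG_n\vee\sigma(X_{n+1,j}:j\ne i)$, so that
$\calG_n\subset\calG_n^i\subset\calG_{n+1}$.

\begin{defn}[FPS]\label{def:pcid}
The array $X$ is partially $\calG$-c.i.d.\ if, for all $n\ge0$, $k\ge1$ and
$i\in I$,
\begin{equation}\label{eq:pcid}
\bP[X_{n+k,i}\in\cdot\mid\calG_n^i]=\bP[X_{n+1,i}\in\cdot\mid\calG_n^i]
\quad\bP\text{-a.s.}
\end{equation}
\end{defn}

Conditioning \eqref{eq:pcid} on $\calG_n$ shows that every column is
$\calG$-c.i.d. We write $Q_{n,i}=\bP[X_{n+1,i}\in\cdot\mid\calG_n]$, and
$\alpha_i$ for the directing measure of column $i$.

Let $X^{(n)}=[X_{n+l,i}]_{l\ge1,\,i\in I}$ be the array that remains after time
$n$. We compare its conditional law with the product of the conditional laws of
its entries, namely
\[
P_n=\bP[X^{(n)}\in\cdot\mid\calG_n]\qquad\text{and}\qquad
\Pi_n=\bigotimes_{l\ge1,\;i\in I}Q_{n,i}.
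\]
By a \emph{rectangle} we mean a set
\[
R=\{x\in\XX^{\mathbb N\times I}:x_{l,i}\in A_{l,i}\text{ for }1\le l\le k,\ i\in J\},
\]
where $k\ge1$, $J\subset I$ is finite and $A_{l,i}\in\mathcal X$.

\begin{lemma}\label{lem:key}
If $X$ is partially $\calG$-c.i.d., then, for every rectangle $R$,
\[
\sum_{n\ge0}\E\big[(P_n(R)-\Pi_n(R))^2\big]<\infty .
\]
Hence $P_n(R)-\Pi_n(R)\to0$, $\bP$-a.s.\ and in $L^2$.
\end{lemma}

\noindent{\sc Proof}.
The sets $A_{l,i}$ generate a finite partition of $\XX$, with $q$ atoms, say.
Let $Y_{m,i}$ be the atom that contains $X_{m,i}$, and put
\[
B_n=(Y_{m,i}:n<m\le n+k,\ i\in J),\qquad
h_n=\sum_{i\in J}H(Y_{n+1,i}\mid\calG_n).
\]
Apply the chain rule (H2) to $B_n$, listing its entries row by row. The
$\sigma$-field generated by $\calG_n$ and the entries that precede $Y_{m,i}$ is
contained in $\calG_{m-1}^i$, which in turn is contained in $\calG_m$. So, by
(H1), \eqref{eq:pcid} and (H1) again,
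\begin{equation}\label{eq:chain}
H(B_n\mid\calG_n)\;\ge\;\sum_{m,i}H(Y_{m,i}\mid\calG_{m-1}^i)
\;=\;\sum_{m,i}H(Y_{m+1,i}\mid\calG_{m-1}^i)\;\ge\;\sum_{l=1}^k h_{n+l},
\end{equation}
where the double sums run over $n<m\le n+k$ and $i\in J$. On the other hand,
$\sum_{m,i}H(Y_{m,i}\mid\calG_n)=kh_n$, because the columns are $\calG$-c.i.d.
Let $d_n$ be the distance in (H3) for $B_n$ and $\calG_n$. Then
\[
2\,\E[d_n^2]\le\sum_{l=1}^k(h_n-h_{n+l}).
\]
Since $0\le h_n\le|J|\log q$, the partial sums of the telescoping series
$\sum_{n\ge0}(h_n-h_{n+l})$ are at most $l\,|J|\log q$. Therefore
\begin{equation}\label{eq:bound}
\sum_{n\ge0}\E[d_n^2]\le\frac{k(k+1)}{4}\,|J|\log q .
\end{equation}
Finally, $B_n$ determines whether $X^{(n)}\in R$, and so
$|P_n(R)-\Pi_n(R)|\le d_n$.\\
\noindent$\square$

\medskip
The stationary case follows at once.

\begin{thm}[FPS, Theorem 3.3]\label{thm:stat}
Let $X$ be partially $\calG$-c.i.d., with $(\bX_n)$ stationary. Then $X$ is
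partially exchangeable: it has the same law as $[X_{\pi_i(n),i}]$, for any finite
permutations $\pi_i$, $i\in I$.
\end{thm}

\noindent{\sc Proof}.
By stationarity, $\bP[X\in R]=\E[P_n(R)]$ for every $n$ and every rectangle $R$.
Lemma \ref{lem:key} gives
\[
\bP[X\in R]=\lim_{n\to\infty}\E\Big[\prod_{i\in J}\prod_{l=1}^kQ_{n,i}(A_{l,i})\Big].
\]
The right-hand side does not change if the sets $A_{1,i},\dots,A_{k,i}$ are
permuted, separately for each $i$. This suffices, since $k$ and $J$ are
arbitrary and rectangles determine the law of $X$.\\
\noindent$\square$

\medskip
FPS formulate the hypothesis of this theorem as an equality of joint laws of
finitely many columns. By the $\pi$--$\lambda$ theorem, that equality is
\eqref{eq:pcid} for the natural filtration and $k=2$. The tower property then
gives \eqref{eq:pcid} for every $k$, so their formulation is covered.

\section{Asymptotic partial exchangeability}\label{sec:asym}

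Let
\[
\Pi=\bigotimes_{l\ge1,\;i\in I}\alpha_i ,
\]
and let $Z=[Z_{l,i}]$ be an array whose conditional law given
$(\alpha_i:i\in I)$ is $\Pi$. In other words, the $Z_{l,i}$ are conditionally
independent, with $Z_{l,i}\sim\alpha_i$. Thus $Z$ is partially exchangeable,
with directing measures $(\alpha_i:i\in I)$. The second assertion below is
Theorem 4.3 of FPS.

\begin{thm}\label{thm:main}
If $X$ is partially $\calG$-c.i.d., then $P_n\to\Pi$ weakly, $\bP$-a.s.
Consequently, $X^{(n)}$ converges in distribution to $Z$.
\end{thm}

\noindent{\sc Proof}.
For a rectangle $R$, $\Pi_n(R)$ is a finite product of terms $Q_{n,i}(A_{l,i})$.
By \eqref{eq:direct}, it converges to $\Pi(R)$ almost surely. Hence, by Lemma
\ref{lem:key},
\begin{equation}\label{eq:rect}
P_n(R)\to\Pi(R)\quad\bP\text{-a.s.}
\end{equation}
Fix a countable base of $\XX$ that contains $\XX$ and is closed under finite
intersections. The rectangles with sides in it form a countable base of
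$\XX^{\mathbb N\times I}$, also closed under finite intersections. Outside one
null set, \eqref{eq:rect} holds for all of them, and (W) gives $P_n\to\Pi$
weakly. For bounded continuous $g$, dominated convergence now yields
$\E[g(X^{(n)})]=\E\int g\,dP_n\to\E\int g\,d\Pi=\E[g(Z)]$.\\
\noindent$\square$

\medskip
The proof carries some quantitative information. If $\XX$ is finite,
\eqref{eq:bound} applies to the partition into points. The law of the block
$(X_{n+l,i}:l\le k,\ i\in J)$ is within $\E[d_n]$, in total variation, of the
corresponding marginal of the partially exchangeable law $\E[\Pi_n]$. This
distance therefore exceeds $\epsilon$ for at most
$k(k+1)|J|\log|\XX|/(4\epsilon^2)$ values of $n$, whatever the array.

We also recover the agreement between predictions and frequencies, including
Lemma 4.1 of FPS. The passage from the former to the latter is the usual one,
found there and in \citet{BPR04}.

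\begin{cor}\label{cor:emp}
Let $X$ be partially $\calG$-c.i.d., and let $\alpha=\bigotimes_{i\in I}\alpha_i$.
If $f(x)=\prod_{i\in J}f_i(x_i)$, with $J$ finite and the $f_i$ bounded and
measurable, then
\begin{equation}\label{eq:emp}
\E[f(\bX_{n+1})\mid\calG_n]\to\int f\,d\alpha
\qquad\text{and}\qquad
\frac1n\sum_{m=1}^nf(\bX_m)\to\int f\,d\alpha,
\end{equation}
$\bP$-a.s.\ and in $L^1$. Moreover, $\bP[\bX_{n+1}\in\cdot\mid\calG_n]$ and
$n^{-1}\sum_{m=1}^n\delta_{\bX_m}$ converge weakly to $\alpha$, $\bP$-a.s.
\end{cor}

\noindent{\sc Proof}.
When the $f_i$ are indicators, the first limit is \eqref{eq:rect} with $k=1$.
Linearity and uniform approximation by simple functions give it in general. The
variables $f(\bX_m)-\E[f(\bX_m)\mid\calG_{m-1}]$ are uniformly bounded martingale
differences, so their averages tend to zero almost surely. This gives the second
limit. Convergence in $L^1$ follows from boundedness, and weak convergence from
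(W), as in Theorem \ref{thm:main}.\\
\noindent$\square$

\medskip
Proposition 4.2 and Theorem 5.2 of FPS, as stated in the arXiv version, imply
\eqref{eq:emp} for \emph{every} bounded measurable $f$ on $\XX^I$. Their
derivation of asymptotic partial exchangeability uses only the weak convergence
in Corollary \ref{cor:emp}. The stronger assertion is false, as the next example
shows. It is a two-column relative of Example 1.2 in \citet{BPR04}.

\begin{exa}\rm
Let $\XX=\{0,1\}^{\mathbb N}$ and $I=\{1,2\}$. Let
$\theta=(\theta_1,\theta_2,\dots)$ and $\eta_{n,i}$, for $n\ge1$ and $i\in I$, be
independent infinite sequences of fair coin tosses. Define $X_{n,i}$ as the
string $\theta_1,\dots,\theta_{n-1}$ followed by $\eta_{n,i}$, and put
$\calG_n=\sigma(\theta_m,\eta_{m,1},\eta_{m,2}:m\le n)$.

Given $\calG_n^i$, each $X_{n+k,i}$ with $k\geq1$ consists of
$\theta_1,\dots,\theta_n$ followed by independent fair tosses. So the array is
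partially $\calG$-c.i.d., and $\alpha_1=\alpha_2=\delta_\theta$. If $f$ is the
indicator of the diagonal of $\XX^2$, then $\int f\,d\alpha=1$. However,
$X_{n,1}\ne X_{n,2}$ almost surely for every $n$, so both sequences in
\eqref{eq:emp} are identically zero.
\end{exa}

\section{Appendix.}

For completeness, we verify by a standard argument that a $\calG$-c.i.d.\
sequence has a directing measure, that is, a random probability measure
satisfying \eqref{eq:direct}.

As a measurable space, $\XX$ can be identified with a Borel subset of
$K=\{0,1\}^{\mathbb N}$. The clopen subsets of $K$ form a countable algebra
$\mathcal C$ that generates the Borel $\sigma$-field. Outside a null set, the
bounded martingales $(Q_n(C))$, $C\in\mathcal C$, all converge. Their limits
define a finitely additive probability on $\mathcal C$. It is countably additive
by compactness, and so extends to a probability measure $\alpha$ on $K$. On the
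null set, let $\alpha$ be any fixed probability measure. By the
$\pi$--$\lambda$ theorem, $\alpha(A)$ is measurable with respect to
$\bigvee_n\calG_n$ for every Borel set $A$.

For $G\in\calG_n$, the finite measures $A\mapsto\E[\mathbf 1_G\,\alpha(A)]$ and
$A\mapsto\E[\mathbf 1_G\,Q_n(A)]$ agree on $\mathcal C$, hence on all Borel sets.
Thus $Q_n(A)=\E[\alpha(A)\mid\calG_n]$, which converges almost surely to
$\alpha(A)$. Taking $A=\XX$ shows that $\alpha$ is almost surely carried by
$\XX$.\\
\noindent$\square$

\end{document}
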